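\documentclass{article}
\usepackage{natbib}
\setcitestyle{round}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{quest}{Question}

\title{Twisted alternating schemes and the maximum size\\ of Condorcet domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce the twisted alternating scheme. It generates copious, maximal, bipartite peak-pit domains whose size on $n$ alternatives exceeds $2.2093^n$ for large $n$. This improves the lower bound $2.1973^n$ which \citet{KMRZ23} obtained for bipartite peak-pit domains from set-alternating schemes. We also show that their growth rate is the best that any set-alternating scheme can give.

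We then bound how far any construction can go. Every Condorcet domain on $n$ alternatives has at most $M_n=O(3^n/n^{3/2})$ orders, where $M_n$ is the $n^{th}$ Motzkin number. The earlier general bound was $C^n$ with an unspecified constant $C$. For coherent domains, which include the fastest growing known examples, we lower the upper bound from $4^n$ to $(1+\sqrt2)^n$. Finally, we construct peak-pit domains on 16, 18 and 20 alternatives which are larger than the record Condorcet domains found by computer search.
\end{abstract}

\section{Introduction}
Majority voting need not produce a transitive ranking, but it does so when the opinions of the voters are suitably restricted. A set of rankings with this property is called a Condorcet domain, and its size measures how much freedom is left to the voters. The classical example is the single-peaked domain of \citet{Black}, which has $2^{n-1}$ orders on $n$ alternatives. \citet{Arrow} generalised it by asking only that every triple contains an alternative which is never ranked last among the three. Reversing all orders gives domains in which every triple has an alternative that is never ranked first.

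Peak-pit domains allow both kinds of triples, and can be exponentially larger. \citet{KMRZ23} singled out the \emph{bipartite} ones, where the alternatives split into a part on which the domain is single-peaked in Arrow's sense and a part on which the reversed domain is. Their main result is that such domains can have growth rate $\sqrt{2+2\sqrt2}=2.1973\ldots$. They used \emph{set-alternating schemes}, in which the middle alternative of a triple decides which of two never conditions the triple receives. Domains defined by these two conditions are now called \emph{coherent}.

In this paper we let the two outer alternatives of a triple influence the choice as well. The resulting \emph{twisted alternating scheme} is still bipartite and coherent, and it has growth rate $2.2093\ldots$ (Theorem~\ref{thm:growth}). A change of this kind is necessary, since no set-alternating scheme has a growth rate above $\sqrt{2+2\sqrt2}$ (Proposition~\ref{prop:setalt}).

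The proof of the last fact encodes each order by a word in three letters, and this idea reaches much further. It shows that no coherent domain has more than $(1+\sqrt2)^n$ orders (Theorem~\ref{thm:coherent}). In a more general form it applies to every Condorcet domain, with no assumption on its never conditions, and shows that the size is at most the Motzkin number $M_n<3^n$ (Theorem~\ref{thm:motzkin}).

\subsection{Related literature}
\citet{AJ84} found Condorcet domains with more than $2^{n-1}$ orders. \citet{Fishburn96} introduced the alternating scheme and the replacement scheme, and with the latter obtained the growth rate $2.1708$. This was raised to $2.1890$ by \citet{KS23}, to $2.1973$ by \citet{KMRZ23,KMRZ25}, and to $2.198139$ by \citet{KMRZ26}. The last paper also gives record sizes for $9\le n\le 25$. The exact maximum is known only for $n\le 8$ \citep{n7,n8}.

Very recently \citet{spin} introduced spin domains. Their balanced spin domains are coherent and have growth rate $\Lambda=2.23488\ldots$, which is the best known lower bound for unrestricted Condorcet domains. We do not improve $\Lambda$. However, large balanced spin domains are not bipartite, as we check in Section~\ref{sec:twisted}, and the replacement scheme leaves the class of peak-pit domains. So for bipartite peak-pit domains the record has remained $2.1973$.

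Much less is known from above. \citet{Raz} proved that Condorcet domains have size at most $C^n$ for some constant $C$. To our knowledge no bound with a small explicit base has been proved for all Condorcet domains. \citet{Fishburn02} made a conjecture which would give the base $2.591$, and \citet{n7} asked whether the true growth rate is $\sqrt5$. Explicit bounds exist for two subclasses. Coherent domains have fewer than $4^n$ orders \citep{KMRZ25}. Peak-pit domains containing two mutually reversed orders are described by rhombus tilings \citep{DKK}, so bounds for cutpaths in pseudoline arrangements apply to them. For these \citet{Knuth} obtained the base $3$ and \citet{FV} the base $2.487$; see also \citet{Dallant}.

\subsection{Overview of the paper}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:twisted} we define the twisted alternating scheme, and in Section~\ref{sec:growth} we find its growth rate. The upper bounds are proved in Section~\ref{sec:coherent} for coherent domains and in Section~\ref{sec:general} for all Condorcet domains. Section~\ref{sec:small} gives the new domains for small $n$, and Section~\ref{sec:disc} states what remains open.

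\section{Preliminaries}
\label{sec:prelim}

The set of alternatives is $[n]=\{1,\dots,n\}$, with $[0]=\emptyset$. A linear order is written as a string, best alternative first, and a \emph{domain} is a set of linear orders. A \emph{top set} of an order is the set of its first $k$ alternatives, for some $0\le k\le n$. An \emph{inversion} is a pair $\{a,b\}$ with $a<b$ in which $b$ precedes $a$. An order $\pi$ is determined by its set of inversions $I(\pi)$.

A domain is a \emph{Condorcet domain} if the majority relation of any odd number of orders from it, repetitions allowed, is transitive. It is \emph{maximal} if it lies in no larger Condorcet domain on the same alternatives. For a triple $a<b<c$, the \emph{never condition} $iNj$ says that the $i^{th}$ smallest of the three is never in position $j$ when an order is restricted to the triple.

We use two standard facts \citep{Sen,PS19}. First, a domain is a Condorcet domain if and only if every triple satisfies some never condition. Second, the majority relation of any three orders from a maximal Condorcet domain is again an order in that domain.

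A domain is \emph{peak-pit} if every triple satisfies a never-bottom condition $iN3$ or a never-top condition $iN1$. A peak-pit domain is \emph{bipartite} if the alternatives can be partitioned into sets $P$ and $Q$ so that all triples in $P$ satisfy a never-bottom condition and all triples in $Q$ a never-top condition. A Condorcet domain is \emph{copious} if its restriction to each triple has four orders. Each triple then satisfies exactly one never condition. We write $f(n)$ and $h(n)$ for the largest size of a Condorcet domain and of a peak-pit domain on $n$ alternatives.

A \emph{coherent scheme} assigns one of the conditions $1N3$ and $3N1$ to each triple. It \emph{generates} the domain of all orders which satisfy these conditions. A domain is \emph{coherent} if, after relabelling, it is contained in such a domain. The \emph{set-alternating scheme} of $A\subseteq[n]$ gives the triple $i<j<k$ the condition $1N3$ if $j\in A$, and $3N1$ otherwise. For a coherent scheme and $i<k$ we put
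\[
S(i,k)=[i-1]\cup\{j : i<j<k \text{ and } (i,j,k) \text{ is assigned } 3N1\}\cup\{k\}.
\]
We call the sets $S(i,k)$ and the sets $[k]$, $0\le k\le n$, \emph{admissible}.

\begin{lemma}\label{lem:rigid}
Let $\pi$ belong to the domain generated by a coherent scheme. If $i<j<k$ and $k$ precedes $i$, then $\pi$ restricts to $kij$ when the triple is assigned $1N3$, and to $jki$ when it is assigned $3N1$. In particular $\pi$ has no decreasing triple, and all its top sets are admissible.
\end{lemma}
\begin{proof}
The restrictions with $k$ before $i$ are $kij$, $kji$ and $jki$. Only the first satisfies $1N3$ and only the last satisfies $3N1$. If a top set $S$ is not of the form $[k]$, let $i$ be the least alternative outside $S$ and $k$ the greatest in $S$. Then $i<k$ and $k$ precedes $i$, so $S=S(i,k)$.
\end{proof}

A \emph{Motzkin word} is a vector in $\{-1,0,1\}^n$ whose partial sums are nonnegative and whose total sum is zero. We write its letters as $-,0,+$. The \emph{height before} position $k$ is the sum of the first $k-1$ letters. The number of Motzkin words of length $n$ is the Motzkin number $M_n=\Theta(3^n/n^{3/2})$.

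\section{The twisted alternating scheme}
\label{sec:twisted}

We start from the set-alternating scheme of the odd numbers and exchange the two never conditions on about a quarter of the triples.

\begin{definition}
A pair $i<k$ is \emph{twisted} if $i$ is even and $k$ is odd. The \emph{twisted alternating scheme} assigns to the triple $i<j<k$ the condition
\[
\begin{array}{lcc}
\toprule
 & j\text{ odd} & j\text{ even}\\
\midrule
(i,k)\text{ not twisted} & 1N3 & 3N1\\
(i,k)\text{ twisted} & 3N1 & 1N3\\
\bottomrule
\end{array}
\]
We let $T_n$ denote the domain on $[n]$ generated by this scheme.
\end{definition}

Thus, strictly between $i$ and $k$, the set $S(i,k)$ contains the odd numbers if $(i,k)$ is twisted, and the even numbers otherwise.

\begin{lemma}\label{lem:chains}
In the twisted alternating scheme, let $S$ be admissible and let $i<k$, with $i\notin S$ and $k\in S$. Then $S$ agrees with $S(i,k)$ on $\{i,\dots,k\}$. An order belongs to $T_n$ if and only if all its top sets are admissible.
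\end{lemma}
\begin{proof}
We have $S=S(i_0,k_0)$ with $i_0\le i<k\le k_0$. If $(i_0,k_0)$ is twisted, then $S\cap\{i_0,\dots,k_0\}$ consists of the odd numbers in that range, so $(i,k)$ is twisted. If $(i_0,k_0)$ is not twisted, then $i$ can be even only if $i=i_0$, and $k$ can be odd only if $k=k_0$, so $(i,k)$ is not twisted. This proves the first claim.

An order violating $1N3$ on $i<j<k$ has a top set meeting the triple in $\{j,k\}$. An order violating $3N1$ has a top set meeting it in $\{k\}$. If the violated condition is the assigned one, then by the first claim this top set is not admissible. The converse is Lemma~\ref{lem:rigid}.
\end{proof}

\begin{prop}\label{prop:structure}
The domain $T_n$ is a coherent, copious, bipartite peak-pit domain, and it is a maximal Condorcet domain.
\end{prop}
\begin{proof}
It is coherent, and hence peak-pit, by definition. Three odd alternatives receive $1N3$ and three even alternatives receive $3N1$, so it is bipartite.

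For $i<k$ let $\pi_{ik}$ list first $S(i,k)$ and then its complement, both in increasing order. By the first claim of Lemma~\ref{lem:chains}, each top set of $\pi_{ik}$ has one of the forms $[l]$, $S(i,k')$ or $S(i',k)$. Hence $\pi_{ik}\in T_n$. On a triple $i<j<k$ the orders $12\dots n$, $\pi_{ij}$ and $\pi_{jk}$ restrict to $ijk$, $jik$ and $ikj$, while $\pi_{ik}$ has $k$ before $i$. So $T_n$ is copious. A Condorcet domain containing $T_n$ must therefore satisfy the same never conditions, and so it equals $T_n$.
\end{proof}

The domain $T_n$ contains every shuffle of $135\ldots$ with $246\ldots$, a feature it shares with the balanced spin domains of \citet{spin}. The latter are, however, not bipartite for $n\ge32$.

To see this, recall that they are defined for $n$ a power of two and are copious. Call the sets $\{2x-1,2x\}$ \emph{blocks}. In a balanced spin domain a block and a later alternative receive $3N1$, while a block and an earlier alternative receive $1N3$. So in a bipartition at most one block lies inside $P$ and at most one inside $Q$. Hence, for some $s$, all four blocks in $\{8s+1,\dots,8s+8\}$ meet both parts. A triple $i<j<k$ with one alternative from each of the first three of these blocks receives $1N3$ if $i\equiv j \pmod 2$, and $3N1$ otherwise. The triple of this kind in $P$ and the one in $Q$ thus receive the same condition, which is impossible.

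\section{The asymptotic growth rate of the twisted alternating domains}
\label{sec:growth}

To count the orders in $T_n$ we turn them into walks. Let $\mathcal W$ be the set of words in the letters $\mathsf e$ and $\mathsf o$ consisting of the empty word and the words
\[
\mathsf e^\ell,\qquad \mathsf o^\ell,\qquad \mathsf e^{\ell}\mathsf o,\qquad \mathsf o\mathsf e^{\ell}\qquad(\ell\ge1).
\]
A \emph{walk} is a sequence of words from $\mathcal W$ in which each step either appends a letter or deletes the first letter.

\begin{lemma}\label{lem:walks}
The size of $T_{2m}$ is the number of walks with $2m$ steps from the empty word to itself.
\end{lemma}
\begin{proof}
An admissible set contains some initial blocks completely, then exactly one alternative from each of the next few blocks, and nothing else. Record each of these half-filled blocks by $\mathsf e$ or $\mathsf o$, according to whether the set contains its even or its odd member. The set $[k]$ gives the empty word or $\mathsf o$. The set $S(i,k)$ gives $\mathsf e^\ell$, $\mathsf o^{\ell+1}$, $\mathsf e^\ell\mathsf o$ or $\mathsf o\mathsf e^\ell$, with $\ell\geq1$, when the parities of $(i,k)$ are (odd, even), (even, odd), (odd, odd) or (even, even) respectively. Every word of $\mathcal W$, in every position where it fits, arises in this way.

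Adding one alternative gives another set of this shape only if it completes the first half-filled block or starts the first empty block. These are the two kinds of steps. By Lemma~\ref{lem:chains} the orders in $T_{2m}$ correspond to the chains of admissible sets which grow from $\emptyset$ to $[2m]$ one alternative at a time, and the result follows.
\end{proof}

Let $t=t(s)=s+2s^2+5s^3+14s^4+\cdots$ be the generating function of the Catalan numbers without its constant term, so that $t=s(1+t)^2$.

\begin{prop}\label{prop:gf}
With $|T_0|=1$ we have
\[
\sum_{m\ge0}|T_{2m}|s^m=\frac{(1+t)(1+t-2t^3-t^4)}{1-3t^2-6t^3-4t^4-t^5}.
\]
\end{prop}
\begin{proof}
Give each step the weight $z$, where $z^2=s$. Let $E_\ell$ and $O$ be the generating functions of the walks which start at $\mathsf e^\ell$ and at $\mathsf o$ respectively, and stop on first reaching the empty word. Thus $E_0=1$.

From $\mathsf o^\ell$ with $\ell\ge2$ one can only move to $\mathsf o^{\ell\pm1}$. Hence the walks from $\mathsf{oo}$ which stop on first reaching $\mathsf o$ have the generating function $r$ given by $r=z(1+r^2)$. We have $r^2=t$ and $zr=t/(1+t)$. From $\mathsf e^\ell\mathsf o$ a walk is forced to make $\ell$ deletions and reach $\mathsf o$. From $\mathsf{oe}$ it appends $j-1$ letters $\mathsf e$, for some $j\ge1$, and then moves to $\mathsf e^j$. Splitting by the first step we get
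\begin{align}
E_\ell&=zE_{\ell-1}+zE_{\ell+1}+z^{\ell+1}O\qquad(\ell\ge1),\label{eq:E}\\
O&=z\Big(1+rO+\sum_{j\ge1}z^jE_j\Big).\label{eq:O}
\end{align}
Write $O=zu$. Given $u$ and $E_0=1$, the system \eqref{eq:E} has a unique solution in formal power series. Substitution shows that it is
\[
E_\ell=r^\ell+u(r^\ell-z^\ell).
\]
Put $q=1+t+t^2$. Since $\sum_{j\ge1}(zr)^j=t$ and $\sum_{j\ge1}z^{2j}=t/q$, equation \eqref{eq:O} becomes
\[
u=1+\frac{tu}{1+t}+t+u\Big(t-\frac tq\Big),\qquad\text{so}\qquad u=\frac{(1+t)^2q}{q-t^2(1+t)^2}.
\]
The walks which leave the empty word and stop at their first return have generating function $z(E_1+O)=zr(1+u)=t(1+u)/(1+t)$. By Lemma~\ref{lem:walks} the series we want is therefore
\[
\frac{1}{1-t(1+u)/(1+t)}=\frac{1+t}{1-tu}=\frac{(1+t)\big(q-t^2(1+t)^2\big)}{q-t(1+t)^4},
\]
where we used $t+q=(1+t)^2$. Expanding gives the stated form.
\end{proof}

For $n=2,4,6,\dots$ the sizes are $2,8,36,169,808,3897,\dots$. These first values are no larger than those of the best set-alternating schemes, but the sequence grows faster.

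\begin{theo}\label{thm:growth}
Let $\tau$ be the positive root of $3\tau^2+6\tau^3+4\tau^4+\tau^5=1$. The bipartite peak-pit domain $T_n$ has size $\Theta(\lambda^n)$, where
\[
\lambda=\frac{1+\tau}{\sqrt\tau}=2.2093\ldots
\]
\end{theo}
\begin{proof}
Let $g(t)=3t^2+6t^3+4t^4+t^5$. We have $g(0.4036)<1<g(0.40361)$. Hence $\lambda^2=2+\tau+1/\tau$ lies between $4.8812$ and $4.8814$, which gives the numerical value.

The series $t(s)$ has radius of convergence $1/4$, and it takes the value $\tau$ at $s_0=\tau/(1+\tau)^2=\lambda^{-2}<1/4$. The series $g(t(s))$ has nonnegative coefficients, and those of $s^2$ and $s^3$ are positive. So $s_0$ is the only zero of $1-g(t(s))$ with $|s|\le s_0$, and it is simple. The numerator in Proposition~\ref{prop:gf} is positive at $t=\tau$. It follows that $|T_{2m}|\sim\kappa\lambda^{2m}$ for some $\kappa>0$.

Placing $n+1$ last turns an order of $T_n$ into an order of $T_{n+1}$. So $|T_n|$ is nondecreasing, and the result holds for odd $n$ too.
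\end{proof}

\section{Upper bounds for coherent domains}
\label{sec:coherent}

Fix a coherent scheme and an order $\pi$ in the domain it generates. A \emph{descent} of $\pi$ is a pair of neighbours $yx$ with $y>x$. As $\pi$ has no decreasing triple, its descents are disjoint. Let them be $y_1x_1,\dots,y_px_p$, in the order in which they appear.

\begin{definition}
The \emph{descent word} of $\pi$ has the letter $+$ in positions $x_1,\dots,x_p$, the letter $-$ in positions $y_1,\dots,y_p$, and $0$ elsewhere.
\end{definition}

Since $x_i<y_i$ for all $i$, this is a Motzkin word.

\begin{lemma}\label{lem:descent}
Let $w$ be the descent word of $\pi$.
\begin{enumerate}
\item[(a)] The $i^{th}$ plus of $w$ is in position $x_i$ and the $i^{th}$ minus is in position $y_i$. The word $w$ and the scheme determine $\pi$.
\item[(b)] Suppose that $x_i<k<y_j$, where $j\le i$, and that $w_k\ne0$. Then $w_k$ is $+$ if the triple $(x_i,k,y_j)$ is assigned $1N3$, and $-$ if it is assigned $3N1$.
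\end{enumerate}
\end{lemma}
\begin{proof}
If $y_i>y_{i+1}$ then $y_iy_{i+1}x_{i+1}$ is a decreasing triple, and if $x_i>x_{i+1}$ then $y_ix_ix_{i+1}$ is one. So both sequences increase, and $w$ determines the descents. For a descent $yx$, no alternative greater than $y$ precedes $y$ and none less than $x$ follows $x$. By Lemma~\ref{lem:rigid} the top set ending with $y$ is $S(x,y)$. These top sets cut $\pi$ into increasing pieces, so they determine $\pi$.

In (b), $y_j$ precedes $x_i$. If $w_k$ is $+$, then $k=x_l$ with $l>i$, so $k$ follows both. If $w_k$ is $-$, then $k=y_l$ with $l<j$, so $k$ precedes both. Now apply Lemma~\ref{lem:rigid}.
\end{proof}

\citet{KMRZ23} conjectured that their odd scheme, which has size $\Theta(\mu^n)$ with $\mu=\sqrt{2+2\sqrt2}$, gives the largest set-alternating domain. Our first application confirms this up to a constant factor.

\begin{prop}\label{prop:setalt}
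The domain generated by any set-alternating scheme on $[n]$ has at most $\mu^n$ orders.
\end{prop}
\begin{proof}
Let $A$ be the defining set. A plus in position $k=x_{i+1}$ with height at least $1$ before it satisfies $x_i<k<y_i$, so $k\in A$ by Lemma~\ref{lem:descent}(b). A minus in position $k=y_j$ with height at least $2$ before it satisfies $x_{j+1}<k<y_{j+1}$, so $k\notin A$.

Let $X$ be the $0/1$ matrix indexed by $0,\dots,n$ in which $X_{ab}=1$ exactly when $b\in\{a,a+1\}$ or $(a,b)=(1,0)$. By the above, the height changes along an entry of $X$ at each position in $A$, and along an entry of $X^T$ at every other position. So the number of descent words is at most the $(0,0)$ entry of a product of $n$ matrices, each equal to $X$ or $X^T$. This is at most $\|X\|^n$, in the spectral norm.

Put $\theta=\sqrt2-1$ and $v=(\frac12,\frac12,\theta,\theta^2,\dots)^T$. Entry by entry we have
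\[
Xv\le(1,\sqrt2,\sqrt2\theta,\sqrt2\theta^2,\dots)^T,\qquad X^TXv\le(1+\sqrt2,1+\sqrt2,2,2\theta,\dots)^T=\mu^2v.
\]
Since $v$ is positive, $X^TX$ has spectral radius at most $\mu^2$. Thus $\|X\|\le\mu$.
\end{proof}

For a general coherent scheme, half of the signs in a descent word turn out to be redundant.

\begin{lemma}\label{lem:half}
Suppose that two descent words for the same scheme have their nonzero letters in the same positions $u_1<\dots<u_{2p}$, and agree in positions $u_2,u_4,\dots,u_{2p}$. Then they are equal.
\end{lemma}
\begin{proof}
We ignore the zeros and write $l$ for $u_l$. The height before an odd position is then even. Suppose the words differ, and let $k_0$ be the first position where they do. Let $y$ be the first position after $k_0$ where both have a minus. It exists, because both words end with a minus. Let $k$ be the last position before $y$ where the words differ. Then $k$ is odd, and all positions strictly between $k$ and $y$ carry a plus in both words.

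We claim that the last plus before $k$ is in the same position $x$ in both words, and that in both the height before $k$ is positive. If $k=k_0$, this holds because the words agree before $k$ and one of them has a minus at $k$. If $k>k_0$, then $k-1$ is an even position between $k_0$ and $y$. It therefore carries a plus in both words, and the claim follows.

Being even, the height before $k$ is at least $2$. Consider either word and let $x$ be its $i^{th}$ plus. There are at most $i-2$ minuses before $k$, so $y$ is the $j^{th}$ minus for some $j\le i$. By Lemma~\ref{lem:descent}(b) the letter at $k$ is determined by the condition assigned to $(x,k,y)$. It is thus the same in both words, a contradiction.
\end{proof}

\begin{theo}\label{thm:coherent}
A coherent domain on $n$ alternatives has size at most
\[
1+\sum_{p\ge1}\binom n{2p}2^{p-1}=\frac{(1+\sqrt2)^n+(1-\sqrt2)^n+2}{4}.
\]
\end{theo}
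\begin{proof}
By Lemma~\ref{lem:descent}(a) it is enough to count descent words. One of them is the zero word. For $p\ge1$ there are $\binom n{2p}$ choices of $u_1,\dots,u_{2p}$. The letter at $u_{2p}$ is a minus, so by Lemma~\ref{lem:half} each choice gives at most $2^{p-1}$ words.
\end{proof}

\section{An upper bound for all Condorcet domains}
\label{sec:general}

In a general Condorcet domain descents may overlap, and never-middle conditions may force several pairs to be inverted together. So we need a different way of attaching a Motzkin word to an order.

Let $D$ be a maximal Condorcet domain, labelled so that it contains $12\dots n$, and let $\mathcal I=\{I(\pi):\pi\in D\}$. Closure under majority means that
\[
(I\cap J)\cup(I\cap L)\cup(J\cap L)\in\mathcal I\qquad\text{for all } I,J,L\in\mathcal I.
\]
Taking $L=\emptyset$ shows that $\mathcal I$ is closed under intersections. Taking $L\supseteq I\cup J$ shows that a union of members of $\mathcal I$ belongs to $\mathcal I$ whenever it is contained in some member of $\mathcal I$. The next definition and lemma adapt the usual description of a rooted median graph \citep{BC,PS19}.

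\begin{definition}
For a pair $e$ which is an inversion of some order in $D$, let $J_e$ be the smallest member of $\mathcal I$ containing $e$. Two such pairs $e,e'$ are in the same \emph{class} if $J_e=J_{e'}$. For a class $H$ we write $J_H$ for this common set. A set $K$ of classes is \emph{free} if $\bigcup K$ is contained in a member of $\mathcal I$, and $H\cap J_{H'}=\emptyset$ for all distinct $H,H'\in K$.
\end{definition}

Every subset of a free set is free.

\begin{lemma}\label{lem:free}
The size of $D$ is at most the number of free sets. For each class $H$ we have $J_H\setminus H\in\mathcal I$. For each free set $K$ there are $\pi,\sigma\in D$ with $I(\sigma)\subseteq I(\pi)$ and $I(\pi)\setminus I(\sigma)=\bigcup K$.
\end{lemma}
\begin{proof}
A member of $\mathcal I$ which meets $H$ contains $J_H$. Given $I\in\mathcal I$, consider the classes $H\subseteq I$ for which $J_H$ is maximal under inclusion. They form a free set, and $I$ is the union of their sets $J_H$. This proves the first claim.

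If $e\in J_H\setminus H$, then $J_e$ is a proper subset of $J_H$, so it does not meet $H$. Hence $J_H\setminus H$ is the union of these sets $J_e$, and it belongs to $\mathcal I$. For the last claim take $I(\pi)=\bigcup_{H\in K}J_H$ and $I(\sigma)=\bigcup_{H\in K}(J_H\setminus H)$.
\end{proof}

Let $\sigma_H$ be the order with inversion set $J_H\setminus H$. The order with inversion set $J_H$ is different, so it reverses some pair of neighbours in $\sigma_H$. For each class $H$ we fix one such pair $\{a_H,b_H\}\in H$, where $a_H<b_H$. Thus $a_H$ comes immediately before $b_H$ in $\sigma_H$. With $\mathbf e_1,\dots,\mathbf e_n$ the unit vectors, define for a free set $K$
\[
w(K)=\sum_{H\in K}(\mathbf e_{a_H}-\mathbf e_{b_H}).
\]

\begin{lemma}\label{lem:word}
For every free set $K$, the vector $w(K)$ is a Motzkin word.
\end{lemma}
\begin{proof}
As $a_H<b_H$, it is enough to show that $a_H\neq a_{H'}$ and $b_H\ne b_{H'}$ for distinct $H,H'\in K$. Note that $(J_H\setminus H)\cup J_{H'}$ is the inversion set of an order $\rho\in D$. In $\rho$ the alternative $a_H$ precedes $b_H$, and $b_{H'}$ precedes $a_{H'}$. Note also that $a_{H'}$ precedes $b_{H'}$ in $\sigma_H$.

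Suppose that $a_H=a_{H'}=a$. By symmetry we may assume that $b_H>b_{H'}$. In $\sigma_H$ the alternative $b_{H'}$ follows $a$, and hence also its neighbour $b_H$. So $\{b_H,b_{H'}\}\in J_H\setminus H$. Then $\rho$ has $a$ before $b_H$, $b_H$ before $b_{H'}$, and $b_{H'}$ before $a$, which is impossible.

Suppose that $b_H=b_{H'}=b$. We may assume that $a_{H'}>a_H$. In $\sigma_H$ the alternative $a_{H'}$ precedes $b$, and hence also $a_H$. So $\{a_H,a_{H'}\}\in J_H\setminus H$. Then $\rho$ has $a_{H'}$ before $a_H$, $a_H$ before $b$, and $b$ before $a_{H'}$, which is again impossible.
\end{proof}

It remains to show that $w(K)$ determines $K$. We deduce this from the acyclicity of a directed graph, in the spirit of the criterion of \citet{Postnikov} for triangulations of root polytopes. We first need a variant of the ordering theorem for disjoint rectangles of \citet{GY}. For sets $B,B'$ of alternatives, write $B<_\pi B'$ if all of $B$ precedes all of $B'$ in $\pi$. We say that $\pi$ \emph{separates} $B$ and $B'$ if $B<_\pi B'$ or $B'<_\pi B$.

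\begin{lemma}\label{lem:boxes}
Let $\pi,\pi'$ be linear orders, and let $\mathcal B$ be a family of disjoint nonempty sets, any two of which are separated by $\pi$ or by $\pi'$. For distinct $B,B'\in\mathcal B$ write $B\Rightarrow B'$ if neither $B<_\pi B'$ nor $B'<_{\pi'}B$ holds. Then the relation $\Rightarrow$ has no cycle.
\end{lemma}
\begin{proof}
By separation, $B\Rightarrow B'$ implies that $B'<_\pi B$ or $B<_{\pi'}B'$. So there is no cycle of length two. Take a shortest cycle. Let $B$ be the set on it whose last element in $\pi'$ comes earliest, and let $B^-\Rightarrow B\Rightarrow B^+$ be its neighbours on the cycle. By the choice of $B$ we cannot have $B^-<_{\pi'}B$, so $B<_\pi B^-$.

If $B^-<_\pi B^+$, then $B<_\pi B^+$, contradicting $B\Rightarrow B^+$. If $B^+<_{\pi'}B^-$, then $B<_{\pi'}B^-$ by the choice of $B$, contradicting $B^-\Rightarrow B$. Hence $B^-\Rightarrow B^+$, which gives a shorter cycle.
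\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $K$ and $K'$ be disjoint free sets. For $a<b$ draw a red arc $a\to b$ if $\{a,b\}\in\bigcup K$, and a blue arc $b\to a$ if $\{a,b\}\in\bigcup K'$. The resulting directed graph has no directed cycle.
\end{lemma}
\begin{proof}
Let $\pi,\sigma$ and $\pi',\sigma'$ be the orders given by Lemma~\ref{lem:free} for $K$ and $K'$. There is a red arc $x\to y$ exactly when $x$ precedes $y$ in $\sigma$ and follows it in $\pi$. There is a blue arc $x\to y$ exactly when $x$ precedes $y$ in $\pi'$ and follows it in $\sigma'$. So the arcs of each colour form a transitive relation. As distinct classes are disjoint, each pair carries at most one arc.

Suppose that $C$ is a shortest directed cycle. There are no further arcs between its vertices, since any such arc would give a shorter cycle. By transitivity the colours alternate along $C$, so the arcs of each colour are disjoint. From now on we restrict all orders to the vertices of $C$.

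We use the following observation. If the pairs on which two orders disagree are disjoint, then each of them is a pair of neighbours in both orders. Indeed, an alternative between its two members would have to change sides with one of them. In particular red arcs join neighbours in $\pi$, and blue arcs join neighbours in $\pi'$.

Call an arc of $C$ \emph{special} if $\pi$ and $\pi'$ agree on its ends, that is, if it is an inversion of both. Any other arc $x\to y$, of either colour, satisfies
\begin{equation}\label{eq:ordinary}
y\text{ precedes }x\text{ in }\pi,\qquad x\text{ precedes }y\text{ in }\pi'.
\end{equation}
Let $\rho$ be the order with inversion set $I(\pi)\cap I(\pi')$. It agrees with $\pi$ and $\pi'$ wherever they agree with each other. It disagrees with the order with inversion set $I(\sigma)\cap I(\pi')$ exactly on the special red arcs, so these join neighbours in $\rho$. Using $I(\pi)\cap I(\sigma')$, so do the special blue arcs. For a special arc $x\to y$, the alternative $y$ is immediately before $x$ in $\rho$ if the arc is red, and immediately after $x$ if it is blue. Two consecutive special arcs $x\to y\to z$ would thus have $z=x$. Hence the special arcs are disjoint.

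Let $\mathcal B$ be the partition of the vertices of $C$ into the pairs joined by special arcs and the remaining single vertices. Every part is an interval of $\rho$, and also an interval of $\pi$ or of $\pi'$. We claim that any two parts $B,B'$ are separated by $\pi$ or by $\pi'$. This is clear if both are intervals of the same one of these orders. So suppose that $B$ is an interval of $\pi$, that $B'$ is an interval of $\pi'$, and that neither order separates them. Then $B'=\{y,y'\}$ and $B=\{x,x'\}$, where
\[
\{y\}<_\pi B<_\pi\{y'\},\qquad \{x\}<_{\pi'}B'<_{\pi'}\{x'\}.
\]
Both orders, and hence also $\rho$, have $y$ before $x'$ and $x$ before $y'$. This is impossible for disjoint intervals of $\rho$, and the claim follows.

Every arc of $C$ which is not special leads from a part $B$ to a different part $B'$, and \eqref{eq:ordinary} shows that $B\Rightarrow B'$. So $C$ gives a cycle of $\Rightarrow$, contradicting Lemma~\ref{lem:boxes}.
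\end{proof}

We can now prove the general bound.

\begin{theo}\label{thm:motzkin}
For every $n$ we have $f(n)\le M_n$. In particular $f(n)=O(3^n/n^{3/2})$.
\end{theo}
\begin{proof}
By Lemmas~\ref{lem:free} and~\ref{lem:word} it suffices to show that $w$ is injective on free sets. Suppose that $w(K)=w(K')$ with $K\ne K'$. After removing their common classes we may assume that $K$ and $K'$ are disjoint and not both empty. Draw the arcs $a_H\to b_H$ for $H\in K$ and $b_H\to a_H$ for $H\in K'$. The equality $w(K)=w(K')$ says that every vertex has as many incoming as outgoing arcs. There is at least one arc, so there is a directed cycle. This contradicts Lemma~\ref{lem:acyclic}.
\end{proof}

As Table~\ref{tab:motzkin} shows, the bound is attained for $n\le4$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccccc}
\toprule
$n$ & 1&2&3&4&5&6&7&8\\
\midrule
$f(n)$ & 1&2&4&9&20&45&100&224\\
$M_n$ & 1&2&4&9&21&51&127&323\\
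\bottomrule
\end{tabular}
\caption{The known values of $f(n)$ and the bound of Theorem~\ref{thm:motzkin}.}\label{tab:motzkin}
\end{table}

\section{Large peak-pit domains for small $n$}
\label{sec:small}

For moderate $n$ the behaviour near the top and the bottom of the orders matters as much as the growth rate. The construction below uses the shuffles of \citet{KS23} inside each of two chains, as the spin domains of \citet{spin} do. The new freedom is that a shuffle may be placed at any level of the other chain.

Let the alternatives be $a_1,\dots,a_m$ and $b_1,\dots,b_m$. A \emph{rectangle} is a tuple $(p,c,q;\ell)$ with $1\le p\le c<q\le m$ and $0\le\ell\le m$. It \emph{covers} the pairs $(x,y)$ with $p\le x\le c<y\le q$.

\begin{definition}
Let $\mathcal R$ be a set of rectangles, no two of which cover the same pair. The domain $D(\mathcal R)$ consists of the orders which can be written from left to right by the following moves, and by the same moves with $a$ and $b$ exchanged. Suppose that exactly $a_1,\dots,a_x$ and $b_1,\dots,b_\ell$ have been written.
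\begin{enumerate}
\item Write $a_{x+1}$.
\item Choose $(p,c,q;\ell)\in\mathcal R$ with $p\le x+1\le c$, and $y$ with $c<y\le q$. Write a shuffle of $a_{x+1}\dots a_c$ and $a_{c+1}\dots a_y$ which begins with $a_{c+1}$ and ends with $a_c$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rect}
The domain $D(\mathcal R)$ is a peak-pit domain of size $\alpha(m,m)$. Here $\alpha(0,0)=1$, $\alpha$ is zero if an argument is negative, and otherwise
\[
\alpha(x,y)=\alpha(x-1,y)+\alpha(x,y-1)+\beta(x,y)+\beta(y,x),
\]
\[
\beta(x,y)=\sum_{\substack{(p,c,q;y)\in\mathcal R\\ c<x\le q}}\ \sum_{i=1}^{c-p+1}\binom{i+x-c-2}{i-1}\alpha(c-i,y).
\]
\end{lemma}
\begin{proof}
The moves end exactly at those top sets which are initial segments of both chains, so an order determines its moves. Let $\alpha(x,y)=\alpha(y,x)$ be the number of ways to write $a_1,\dots,a_x$ and $b_1,\dots,b_y$. Splitting by the last move gives the recurrence.

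Any order in the domain can be changed into $a_1\dots a_mb_1\dots b_m$ by swaps of neighbours, without leaving the domain. We first sort each shuffle of type 2, and then move the $a$'s ahead of the $b$'s. If $(p,c,q;\ell)$ covers $(x,y)$, then $a_x$ and $a_y$ are swapped only when the alternatives above them are $a_1,\dots,a_{x-1}$, $a_{c+1},\dots,a_{y-1}$ and $b_1,\dots,b_\ell$. The same holds with $a$ and $b$ exchanged. The pair $a_x,b_y$ is swapped only when the alternatives above it are $a_1,\dots,a_{x-1}$ and $b_1,\dots,b_{y-1}$.

The six orders on a triple form a hexagon under swaps of neighbours, with two edges for each pair. We have seen that the restriction of the domain is connected using at most one edge for each pair. It therefore lies on a path with at most four vertices, and misses two adjacent orders. These have the same top or the same bottom alternative, which gives a never-top or never-bottom condition.
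\end{proof}

\begin{prop}
We have $h(16)\ge135032$, $h(18)\ge673744$ and $h(20)\ge3394836$.
\end{prop}
\begin{proof}
For $m=10$ take the rectangles
\begin{gather*}
(1,1,3;0),\ (2,2,3;2),\ (1,3,7;3),\ (4,4,5;4),\ (4,5,7;5),\ (6,6,7;6),\\
(1,7,10;7),\ (8,8,9;8),\ (8,9,10;10).
\end{gather*}
Lemma~\ref{lem:rect} gives the values in Table~\ref{tab:alpha}.

For $m=9$ take the first six of these together with $(1,7,9;7)$ and $(8,8,9;9)$. The entries with $x\le 9$ and $y\le7$ are unchanged. Then $\alpha(9,8)=226478$ and $\alpha(9,9)=2(226478+110394)=673744$.

For $m=8$ take
\[
(1,1,3;0),\ (2,2,3;2),\ (1,3,5;3),\ (4,4,5;4),\ (1,5,8;5),\ (6,6,7;6),\ (6,7,8;8).
\]
The values $\alpha(8,y)$ for $y=0,\dots,7$ are $3$, $22$, $99$, $414$, $1435$, $7260$, $18694$, $41562$, and $\alpha(8,8)=2(41562+18694+7260)=135032$.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{r*{11}{r}}
\toprule
$y\backslash x$&0&1&2&3&4&5&6&7&8&9&10\\
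\midrule
0&1&1&2&3&3&3&3&3&3&3&3\\
1&&2&4&7&10&13&16&19&22&25&28\\
2&&&8&19&29&42&58&77&99&124&152\\
3&&&&38&96&180&296&450&549&673&825\\
4&&&&&192&468&764&1214&1763&2436&3261\\
5&&&&&&936&2348&4390&6153&8589&11850\\
6&&&&&&&4696&11434&17587&26176&38026\\
7&&&&&&&&22868&58042&110394&186446\\
8&&&&&&&&&116084&284520&470966\\
9&&&&&&&&&&569040&1040006\\
10&&&&&&&&&&&3394836\\
\bottomrule
\end{tabular}
\caption{The values $\alpha(x,y)=\alpha(y,x)$ for the domain on 20 alternatives.}\label{tab:alpha}
\end{table}

The largest Condorcet domains found by \citet{KMRZ26} for these $n$ have sizes $131536$, $649079$ and $3155366$.

\section{Discussion}
\label{sec:disc}

Table~\ref{tab:summary} collects the bounds on the growth rates. For set-alternating schemes the rate is now known exactly, and bipartite peak-pit domains can be exponentially larger than all set-alternating domains.

\begin{table}[ht]
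\centering
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{Lower bound}&\multicolumn{2}{c}{Upper bound}\\
Class & before & now & before & now\\
\midrule
Set-alternating & $2.1973\ldots$ & $2.1973\ldots$ & $4$ & $\mathbf{2.1973\ldots}$\\
Bipartite peak-pit & $2.1973\ldots$ & $\mathbf{2.2093\ldots}$ & $C$ & $\mathbf{3}$\\
Coherent & $2.2348\ldots$ & $2.2348\ldots$ & $4$ & $\mathbf{2.4142\ldots}$\\
All Condorcet domains & $2.2348\ldots$ & $2.2348\ldots$ & $C$ & $\mathbf{3}$\\
\bottomrule
\end{tabular}
\caption{Growth rates of the largest domains, with the new bounds in bold. Here $C$ is the constant of \citet{Raz}.}\label{tab:summary}
\end{table}

We have not determined the growth rate of $f(n)$, and our bounds do not decide whether it equals $\sqrt5$. For coherent domains Theorem~\ref{thm:coherent} is already below the rate $2.591$ which Fishburn's conjecture would give. The only step in its proof without a counterpart in Section~\ref{sec:general} is Lemma~\ref{lem:half}, and this suggests our first question.

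\begin{quest}
Does the bound of Theorem~\ref{thm:coherent} hold for every Condorcet domain?
\end{quest}

By Table~\ref{tab:motzkin} the answer is yes for $n\le8$. It would also be interesting to know whether being bipartite has an exponential cost.

\begin{quest}
Are there bipartite peak-pit domains with a growth rate larger than the constant $\lambda$ of Theorem~\ref{thm:growth}?
\end{quest}

\end{document}
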